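\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{C}{\rm P}}
\newcommand\HP{\mathbb{H}{\rm P}}
\newcommand\OP{\mathbb{O}{\rm P}}
\newcommand\SO{{\rm SO}}
\newcommand\SU{{\rm SU}}
\newcommand\Sp{{\rm Sp}}
\newcommand\U{{\rm U}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\so{\mathfrak{so}}
\newcommand\F{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cH{\mathcal{H}}
\newcommand\cQ{\mathcal{Q}}
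\newcommand\Mreg{M_{\rm reg}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Polar actions on compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a simply connected compact Riemannian homogeneous space with a
polar action admits an equivariant Riemannian submersion which collapses
exactly the flat factor of the sections. Its base is a product of rank one
symmetric spaces and a space on which the action is trivial. There is no
restriction on the invariant metric or on the cohomogeneity. For normal
homogeneous metrics the same holds for all polar foliations. In particular, if
$G$ is simple and the simply connected normal homogeneous space $G/K$ is not a
sphere or a projective space, then its non-trivial polar foliations are
hyperpolar. The known hyperpolarity theorems for irreducible compact symmetric
spaces of higher rank are special cases of the main result.
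\end{abstract}

\maketitle


\section{Introduction and main results}
\label{SecIntro}


An isometric action of a compact Lie group on a complete Riemannian manifold is
said to be \emph{polar} if it admits a \emph{section}, that is, a complete
connected immersed submanifold which intersects all orbits and is perpendicular
to them. Sections are totally geodesic, and the action is \emph{hyperpolar} if
they are flat. The same terms are used for singular Riemannian foliations, with
leaves in place of orbits.

The following example is a good one to keep in mind. The diagonal torus
of~$\U(n+1)$, $n\ge2$, acts polarly on $S^{2n+1}\subset\C^{n+1}$, and the real
unit vectors form a section. This remains true when the metric is rescaled
along the Hopf circles. One obtains polar actions with curved sections on the
Berger spheres, which are homogeneous but not symmetric. Nevertheless, a
symmetric space of rank one accounts for the curvature: the Hopf map is an
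equivariant Riemannian submersion onto~$\CP^n$, and it takes sections locally
isometrically to sections. The purpose of this article is to show that this is
a general phenomenon.

For compact symmetric spaces the situation is well understood.
Biliotti~\cite{biliotti} conjectured that a polar action with an orbit of
positive dimension on an irreducible compact symmetric space of rank at least
two is hyperpolar. This was proved by Kollross and Lytchak~\cite{kl}, building
on classification results of Kollross, see~\cite{polar}, and on Lytchak's
theorem~\cite{lytchak} for polar foliations of codimension at least three.
Actions on reducible spaces were treated by Kramer and Lytchak~\cite{krl}.
Recently Wiesendorf~\cite{wiesendorf} settled the case of foliations of
codimension two. Thus every polar foliation of a simply connected compact
symmetric space is a product of a hyperpolar foliation, a foliation by points
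and foliations of rank one spaces.

For other homogeneous spaces, the results we know of concern particular spaces
or particular actions. Mucha~\cite{mucha} lifted polar actions from symmetric
spaces to homogeneous bundles over them, including the Berger spheres. Polar
isotropy actions were studied in~\cite{ddk}, and polar actions on certain
Stiefel manifolds in~\cite{gkr}.

We remove the hypothesis that the space is symmetric. Recall that a compact
Riemannian manifold is \emph{normal homogeneous} if its metric is induced by a
biinvariant metric on a transitive compact Lie group.

\begin{theorem}\label{ThMain}
Let $M$ be a simply connected compact Riemannian homogeneous space and let $G$
be the identity component of its isometry group. Let $\F$ be a polar foliation
of~$M$. Assume that
\begin{itemize}
\item[(a)] $\F$ is given by the action of a compact connected group $H$ of
isometries, or
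\item[(b)] $M$ is normal homogeneous.
\end{itemize}
Then there is a $G$-equivariant Riemannian submersion
\[
\pi\colon M\longrightarrow N\times B_1\times\dots\times B_m,\qquad m\ge0,
\]
onto a product of simply connected homogeneous spaces of~$G$, where $N$ may be
a point, with the following properties.
\begin{enumerate}
\item Each $B_i$ is a compact symmetric space of rank one and carries a polar
foliation $\F_i$ of codimension $k_i\ge2$.
\item The images of the leaves of~$\F$ are the sets $\{x\}\times
L_1\times\dots\times L_m$, where $x\in N$ and $L_i\in\F_i$. In case {\rm(a)},
$H$ acts trivially on~$N$ and its orbits on $B_i$ are the leaves of~$\F_i$.
\item The sections of $\F$ are covered by a Riemannian product
$\R^a\times N\times S^{k_1}\times\dots\times S^{k_m}$ with round spheres
$S^{k_i}$. The factor $\R^a$ is tangent to the fibers of~$\pi$ and all other
factors are perpendicular to them.
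\end{enumerate}
In particular, $\F$ is hyperpolar if and only if $\pi$ is constant.
\end{theorem}

Note that $\pi$ is equivariant under all of~$G$, although $G$ does not preserve
$\F$ in general. This is what makes the conclusion restrictive, and it leads to
the following hyperpolarity theorem.

\begin{theorem}\label{ThMain2}
Let $M$ and $\F$ be as in Theorem~\ref{ThMain}, and assume that $\F$ has a leaf
of positive dimension. Write $M=G_1/K_1$, where $G_1$ is a compact connected
group of isometries. Then $\F$ is hyperpolar in each of the following cases.
\begin{enumerate}
\item $\fk_1$ is a maximal subalgebra of $\g_1$, and $M$ is not isometric to a
symmetric space of rank one.
\item $G_1$ is simple, the metric is induced by a biinvariant metric on~$G_1$,
and $M$ is not diffeomorphic to a symmetric space of rank one.
\item $G_1$ is simple, $\g_1$ is not the sum of two proper subalgebras
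containing~$\fk_1$, and $M$ is not diffeomorphic to a symmetric space of rank
one.
\end{enumerate}
\end{theorem}

Case (1) includes the irreducible symmetric spaces of higher rank. It therefore
contains the hyperpolarity theorems of~\cite{lytchak} and~\cite{wiesendorf}
and, after passing to the universal covering, \cite[Theorem~1.1]{kl}. None of
these is used in the proof. The condition on $\g_1$ in (3) holds whenever $K_1$
has maximal rank. By Onishchik's list of factorizations, see~\cite{oniscik} or
\cite[Table~1]{kl}, it also holds for every $K_1$ if $G_1$ is exceptional or
locally isomorphic to $\SU(2n+1)$, $\Sp(n)$, or $\SO(2n+1)$ with $n\ge4$. For
actions, (1) and (3) apply to every invariant metric.

An outline of the proof is given at the end of Section~\ref{SecCriterion}.


\section{Homogeneous spaces and their sections}
\label{SecSections}


Let $M=G/K$ be as in Theorem~\ref{ThMain}; the isotropy group $K$ is connected.
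We view the elements of $\g$ as Killing fields. Until the end of
Section~\ref{SecProofCrit}, $\F$ is an arbitrary polar foliation of~$M$. Let $L$
be a regular leaf and let $\Sigma$ be the universal covering of a section. We
use the following standard facts on polar foliations of simply connected
manifolds, see \cite{alex1,alex2,at,toeben} and the summaries in
\cite[Section~2]{lytchak} and \cite[Section~2]{lr}.

\begin{itemize}
\item[(P1)] The leaves are closed and $L$ has trivial normal holonomy.
Exponentiating parallel normal fields gives a smooth surjection $\Psi\colon
L\times\Sigma\to M$. Each $\Psi(l,\cdot)$ is a totally geodesic isometric
immersion onto a section and each $\Psi(\cdot,x)$ is a submersion onto a leaf.

\item[(P2)] The leaf space is $\Sigma/W$, where $W$ is a discrete group
generated by reflections. Their mirrors, called \emph{walls}, correspond exactly
to the singular leaves. The product of $L$ with an open chamber is mapped by
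$\Psi$ diffeomorphically onto the set $\Mreg$ of regular points. The complement
of $\Mreg$ is a finite union of strata of codimension at least two.

\item[(P3)] (Slice theorem.) To each wall $\alpha$ belongs a distribution
$E_\alpha$ on $L$ of rank $m_\alpha\ge1$. The kernel of $d\Psi(\cdot,x)$ is the
direct sum of the $E_\alpha$ over the walls containing~$x$.
\end{itemize}

The tangential component of $X\in\g$ along $\Psi(l,\cdot)$ is a bounded Killing
field $X^\Sigma(l)$ on~$\Sigma$. Since $M$ is homogeneous, these fields span
every tangent space of~$\Sigma$. The next lemma is close to a result of
Nikolayevsky~\cite{nik}.

\begin{lemma}\label{LmReflection}
Let $\sigma$ be a reflection of $\Sigma$. Then $\Sigma=S\times\Sigma'$
isometrically, where $S$ is a line or a round sphere of dimension at least two
and $\sigma$ acts only on~$S$.
\end{lemma}

\begin{proof}
The supremum norm on the space $\fb$ of bounded Killing fields is invariant
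under all isometries. Hence $\fb$ is a Lie algebra and has an invariant scalar
product. Let $\fb_\pm$ be the eigenspaces of~$\sigma$. Then
$\fa=\fb_-+[\fb_-,\fb_-]$ and $\fc=\fa^\perp\subseteq\fb_+$ are commuting
ideals.

Let $n$ be a unit normal of the mirror at a point~$p$. We have
$\fb_-=\fk_-\oplus\R X_0$, where $X_0(p)=n$ and the fields in $\fk_-$ vanish
at~$p$. For $X\in\fk_-$ the map $(\nabla X)_p$ anticommutes with $d\sigma$, so
it equals $n\wedge u(X)$ for some $u(X)\perp n$. It follows that
$\fa(p)=\R n+u(\fk_-)$. The vectors in $\fc(p)$ are perpendicular to $n$ and are
annihilated by these maps. Thus $\fa(p)$ and $\fc(p)$ are orthogonal
complements, and by homogeneity this is true at every point.

For $X,X'\in\fa$ and $C\in\fc$, or vice versa, we get
\[
2\ip{\nabla_XX'}{C}=\ip{[X,X']}{C}+\ip{[X,C]}{X'}+\ip{X}{[X',C]}=0.
\]
Hence both distributions are parallel, $\Sigma=S\times\Sigma'$ with
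$T_pS=\fa(p)$, and $\sigma$ acts only on~$S$. If $\dim S\ge2$, the maps $n\wedge
u(X)$ generate $\so(T_pS)$, so $S$ has constant curvature. It carries a non-zero
bounded Killing field with a zero and is therefore a sphere.
\end{proof}

Consequently the de Rham decomposition of $\Sigma$ can be grouped as
\begin{equation}\label{EqDeRham}
\Sigma=\R^a\times N\times S^{k_1}\times\dots\times S^{k_m},\qquad
W=W_0\times W_1\times\dots\times W_m.
\end{equation}
Here $W_0$ acts on $\R^a$, each $W_i$ with $i\ge1$ is a non-trivial finite
reflection group of $S^{k_i}$, $k_i\ge2$, and $N$ has no Euclidean factor. Since
$N$ is a factor of $\Sigma/W$, it is compact. For symmetric $M$ this
decomposition appears in~\cite{polar} and~\cite{lytchak}.

Away from the walls we pull back everything by~$\Psi$. The metric on covectors
becomes $g^*=g_\Sigma^*+\Gamma$, where $\Gamma=\Gamma(l,x)$ is a scalar product
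on $T^*_lL$, also regarded as a map $T^*_lL\to T_lL$. A Killing field becomes
$X=V_X+X^\Sigma$, where $V_X$ is tangent to~$L$. For $u\in T\Sigma$ define
$A_X(u)\in T^*_lL$ by $A_X(u)(w)=\ip{\partial_wX^\Sigma}{u}$. The mixed component
of the Killing equation reads
\begin{equation}\label{EqKilling}
\partial_uV_X=-\Gamma A_X(u).
\end{equation}
This suffices to deal with the factor $N$, by an integration as in
Oshikiri's~\cite{oshikiri}.

\begin{lemma}\label{LmN}
The projection $\pi_0\colon M\to\Sigma/W\to N$ is a Riemannian submersion,
equivariant with respect to an isometric action of $G$ on~$N$. Its horizontal
distribution is tangent to the factor $N$ of the sections and is integrable.
\end{lemma}

\begin{proof}
Fix $l$ and a copy of $N$ in $\Sigma$ which meets no wall. Consider on it the
one-form $u\mapsto A_X(u)(V_X)$. Since the fields $\partial_wX^\Sigma$ are
Killing, its divergence is $-\sum_j\Gamma(A_X(u_j),A_X(u_j))$, where $(u_j)$ is
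an orthonormal frame of~$N$. Integration over $N$ gives $A_X|_{TN}=0$. So the
$N$-component of $X^\Sigma$ is a Killing field of $N$ which does not depend
on~$l$. Almost all flow lines of $X$ stay in $\Mreg$, hence the continuous map
$\pi_0$ intertwines the two flows. Thus $\pi_0$ is equivariant and therefore
smooth. The other claims are clear on $\Mreg$ and follow on $M$ by equivariance.
\end{proof}


\section{Criterion for a rank one quotient}
\label{SecCriterion}


From now on we fix one of the spheres in~\eqref{EqDeRham} and write
$\Sigma=S\times\Sigma'$. After rescaling, $S$ is the unit sphere in $\R^{k+1}$,
$k\ge2$. Let $W_S$ be the corresponding factor of~$W$. The letters
$\alpha,\beta$ now refer only to walls of~$W_S$. We choose a unit normal for each
wall, denote it by the same letter, and put $\alpha(s)=\ip{\alpha}{s}$. Let
$\Omega$ be the set of points $(l,s,x')\in L\times S\times\Sigma'$ such that $x'$
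lies on no wall of~$\Sigma'$. Thus $s$ is unrestricted on~$\Omega$. We fix a
smooth positive density $dl$ on~$L$, which in case (a) is taken to be
$H$-invariant.

\begin{lemma}\label{LmPoles}
There are positive definite sections $P_\alpha$ of $\,{\rm Sym}^2E_\alpha$
over~$L$ such that
\begin{equation}\label{EqPoles}
\Gamma=\sum_\alpha\frac{P_\alpha}{\alpha(s)^2}+\Theta,\qquad
d{\rm vol}=\varphi\prod_\alpha|\alpha(s)|^{m_\alpha}\,dl\,ds\,dx',
\end{equation}
where $\Theta$ and $\varphi>0$ are smooth on~$\Omega$. If $0\ne\lambda\in T_l^*L$
vanishes on all $E_\alpha$, then $\Theta(\lambda,\lambda)>0$ for all~$s$.
\end{lemma}

\begin{proof}
For $w\in T_lL$, the normal field $Y_w=d\Psi(w)$ along $\Psi(l,\cdot)$ comes from
a variation through totally geodesic maps. This and the symmetry of the shape
operators give
\begin{equation}\label{EqJacobi}
\nabla^2_{u,v}Y_w+R(Y_w,u)v=0,\qquad
\ip{\nabla_uY_w}{Y_{w'}}=\ip{Y_w}{\nabla_uY_{w'}}.
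\end{equation}
If $w\in E_\alpha$, then $Y_w=\alpha(s)Z_w$ with $Z_w$ smooth, and $Z_w$ is
parallel along the wall by~\eqref{EqJacobi}. So $\ip{Z_w}{Z_{w'}}$, evaluated on
the wall, is a scalar product on $E_\alpha$. Let $P_\alpha$ be its inverse.

Let $x\in\Sigma$ and let $u\in T_x\Sigma$ be generic. The map $w\mapsto\nabla_uY_w$
is injective on the kernel of $w\mapsto Y_w(x)$, and by~\eqref{EqJacobi} the image
of this kernel is perpendicular to all $Y_{w'}(x)$. Hence we obtain a smooth frame
of the normal bundle of the section near $x$ as follows: take the $Z_w$ for $w$ in
bases of the $E_\alpha$ belonging to walls through~$x$, and the $Y_w$ for $w$ in a
basis of a complement. This proves the formula for the volume and shows that
$\Gamma\prod\alpha(s)^2$ is smooth.

Suppose $x$ lies only on the wall $\alpha$. By~\eqref{EqJacobi} the derivative of
$Z_w$ normal to the wall vanishes. So the $ZZ$-block of the Gram matrix of our
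frame is $P_\alpha^{-1}+O(\alpha^2)$, and the $ZY$-block is $O(\alpha)$. Inverting,
we see that $\Gamma-P_\alpha/\alpha^2$ is smooth near~$x$. Thus the smooth tensor
$\Theta\prod\alpha^2$ vanishes to second order on each wall, and $\Theta$ is
smooth. Finally, for $\lambda$ as in the statement,
$\Theta(\lambda,\lambda)=\Gamma(\lambda,\lambda)$ is the squared length of a
covector whose components in our frames are constant and not all zero.
\end{proof}

Write $X^\Sigma=\xi_Xs+\xi_X'$, where $\xi_X(l)\in\so(k+1)$ and $\xi_X'(l)$ is a
Killing field of~$\Sigma'$. For $u\in T_sS$, the covector
$A_X(u)=\ip{d\xi_X\,s}{u}$ depends linearly on $s\wedge u$, and we denote it by
$A_X(s\wedge u)$. In terms of the fields in the last proof,
\[
A_X(s\wedge u)(w)=\ip{\nabla_uY_w}{X}-\ip{Y_w}{\nabla_uX}.
\]
This vanishes if $w\in E_\alpha$ and $s,u\in\alpha^\perp$. With
$\zeta_\alpha(s)=P_\alpha A_X(\alpha\wedge s)\in E_\alpha$ we therefore have
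$P_\alpha A_X(s\wedge u)=\alpha(s)\zeta_\alpha(u)-\alpha(u)\zeta_\alpha(s)$.
Now \eqref{EqKilling} and \eqref{EqPoles} yield
\begin{equation}\label{EqV}
V_X=V_X^0-\sum_\alpha\frac{\zeta_\alpha(s)}{\alpha(s)},\qquad
\partial_uV_X^0=-\Theta A_X(s\wedge u).
\end{equation}
Here $V^0_X$ is smooth on $\Omega$. Indeed, its differential extends to a smooth
closed form on the simply connected sphere $S$, and $V_X^0$ does not jump across
the wall $\alpha$ because $\alpha V_X$ is smooth at its generic points.

\begin{proposition}\label{PropCrit}
Assume the following two conditions hold on $\Omega$.
\begin{itemize}
\item[(C1)] $\Theta A_X(s\wedge u)=0$ for all $X\in\g$ and $u\in T_sS$.
\item[(C2)] The function $\varphi$ does not depend on $s$.
\end{itemize}
Then there is a $G$-equivariant Riemannian submersion $\pi_S\colon M\to B$ onto a
simply connected compact symmetric space of rank one such that:
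\begin{enumerate}
\item The projection $M\to S/W_S$ factors through $\pi_S$, and $\pi_S\circ\Psi$
does not depend on~$x'$. The horizontal distribution is spanned by the
$G$-translates of $d\Psi(TS)$.
\item The horizontal distribution lies in a $G$-invariant integrable distribution
of rank at most $n$, $2n+1$, $4n+3$, or $23$, according as $B$ is $S^n$, $\CP^n$,
$\HP^n$ $(n\ge2)$, or $\OP^2$.
\end{enumerate}
\end{proposition}

The rest of the argument is organized as follows. Condition (C1) says that all
Killing fields are rational in~$s$. In Section~\ref{SecProofCrit} we deduce from
this that the functions which are polynomial in $s$ form a $G$-invariant algebra.
This algebra produces a homogeneous space all of whose geodesics are closed, and
Proposition~\ref{PropCrit} follows. It then remains to verify (C1) and (C2). For
normal homogeneous metrics this is done in Section~\ref{SecNormal} by continuing
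Jacobi fields to complex time. For actions we study the momenta of the geodesics
in a suitable wall in Section~\ref{SecWall}, and in Section~\ref{SecActions} we
combine the result with the Fourier transform of~\eqref{EqV}. The factors are put
together in Section~\ref{SecProofs}.


\section{Polynomial functions and closed geodesics}
\label{SecProofCrit}


In this section we assume (C1) and (C2). Call a function of $s\in S$
\emph{rational of degree~$d$} if, away from the walls, it is the restriction of a
homogeneous rational function of degree $d$ whose denominator is a product of real
linear forms. We will use the following remark repeatedly: on a sphere of positive
dimension, \emph{a bounded rational function of degree $d$ is a homogeneous
polynomial of degree $d$, and hence zero if $d<0$}. Indeed, the numerator vanishes
on the hyperplane defined by any factor of the denominator, so the factors can be
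cancelled one at a time.

Define symmetric bilinear forms on $T^*\Mreg$ by
\[
q=g_S^*+\sum_\alpha\frac{P_\alpha}{\alpha(s)^2},\qquad
r=g^*-q=g^*_{\Sigma'}+\Theta.
\]

\begin{lemma}\label{LmInvariant}
The tensors $q$ and $r$ extend to $G$-invariant tensors on~$M$. The distribution
$\im q$ is integrable and has rank at most $k+\sum m_\alpha$.
\end{lemma}

\begin{proof}
Let $X\in\g$ and $T=\mathcal L_Xq=-\mathcal L_Xr$. For a linear function
$f=\ip{s}{u}$ we have $r(df)=0$ and $r(d(Xf))=\Theta A_X(s\wedge u)=0$. Hence $T$ is
tangent to $L\times\Sigma'$. By (C1) and~\eqref{EqV}, $V_X$ is rational of degree
zero. So the formula $T=\mathcal L_Xq$ shows that the components of $T$ are rational
of degree~$-2$. The formula $T=-\mathcal L_Xr$ shows that they have the form
$\sum\tau_\alpha/\alpha$ with $\tau_\alpha$ smooth on~$S$. The restriction of
$\alpha T$ to the sphere $S\cap\alpha^\perp$ is therefore bounded and rational of
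degree~$-1$. As $k\ge2$, it vanishes. Thus $T$ has no poles, and $T=0$. Since $\Mreg$
and $K$ are connected, $q$ and $r$ are restrictions of invariant tensors.

On $\Mreg$ we have $\im q=TS\oplus\sum E_\alpha$. Any two walls $\alpha,\beta$ of $S$
intersect. By (P3), $E_\alpha$ and $E_\beta$ then lie in an integrable distribution
contained in $\im q$. This proves integrability.
\end{proof}

The operator $\Delta f=\dv(q(df))$ is symmetric and commutes with~$G$. By (C2),
\[
\Delta f=\Delta_Sf+\sum_\alpha m_\alpha\frac{\ip{\nabla^S\alpha}{\nabla^Sf}}{\alpha(s)}
+\sum_\alpha\frac{D_\alpha f}{\alpha(s)^2},
\]
where the $D_\alpha$ are differential operators on $L$ which do not depend on~$s$. Put
$2\rho=k-1+\sum m_\alpha$ and $\lambda_d=d(d+2\rho)$. If $f$ is given by a homogeneous
polynomial $F$ of degree $d$ in~$s$, with coefficients depending on $(l,x')$, this
becomes
\begin{equation}\label{EqLaplace}
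\Delta f+\lambda_df=\Delta_{\R^{k+1}}F+\sum_\alpha m_\alpha\frac{\partial_\alpha F}{\alpha(s)}
+\sum_\alpha\frac{D_\alpha F}{\alpha(s)^2}.
\end{equation}
Let $\cP_d$ be the space of smooth functions on $M$ of this form whose $G$-translates
span a finite-dimensional space. Then $\cP=\sum_d\cP_d$ is an algebra. The
$W_S$-invariant polynomials in $s$ define functions on~$M$, which we call \emph{basic
polynomials}.

\begin{lemma}\label{LmAlgebra}
The spaces $\cP_d$ are $G$-invariant, and $\cP_d=\cH_d\oplus\cH_{d-2}\oplus\cdots$,
where $\cH_j=\cP_j\cap\ker(\Delta+\lambda_j)$. The basic polynomials lie in~$\cP$. The
Laplacian $\Delta_M$ of $M$ preserves the space of basic polynomials and agrees with
$\Delta$ on it.
\end{lemma}

\begin{proof}
For $f\in\cP_d$ and $X\in\g$, the bounded functions $Xf$ and $\Delta f+\lambda_df$ are
rational of degrees $d$ and $d-2$. So they lie in $\cP_d$ and $\cP_{d-2}$. The first two
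claims follow, the $\lambda_j$ being distinct.

A basic polynomial $f$ of degree $d$ is Lipschitz on $M$ and satisfies $r(df)=0$
on~$\Mreg$. There we have $\Delta_Mf=\Delta f=-\lambda_df+f_1$, where $f_1$ is a basic
polynomial of degree $d-2$ by~\eqref{EqLaplace}. Since the singular set has codimension
at least two, this equation holds weakly on~$M$. By induction and elliptic regularity,
$f$ is a finite sum of smooth eigenfunctions of~$\Delta_M$. Hence $f\in\cP_d$.
\end{proof}

Let $\cQ\subseteq\cP$ be the span of the $G$-translates of the basic polynomials, and let
$p=eK$. Let $\hat K\subseteq K_B$ be the identity components of the stabilizers in $G$ of
the evaluation at $p$ on $\cP$ and on~$\cQ$, respectively. We obtain equivariant
fibrations with connected fibers
\[
M\longrightarrow\hat B=G/\hat K\longrightarrow B=G/K_B,
\]
whose composition we call $\pi_S$. The functions in $\cP$ descend to~$\hat B$, provide
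local coordinates there, and separate points up to a finite covering. The same holds for
$\cQ$ and~$B$. Since $\cP$ is a $\Delta$-invariant algebra, it contains $q(df,df')$ for
all $f,f'\in\cP$. Therefore $\Delta$ and $q$ descend to~$\hat B$.

By Lemma~\ref{LmInvariant}, $\g'=\{X\in\g\mid X(p)\in\im q\}$ is a subalgebra. Let $G'$ be
the corresponding connected subgroup and let $O\subseteq\hat B$ be its orbit through the
image of~$p$. This is an integral manifold of $\im q$ of dimension at least~$k$, and $q$
defines a $G'$-invariant Riemannian metric on it. The next lemma is an elementary instance
of the relation between clustering eigenvalues and periodic geodesics, cf.~\cite{dg}.

\begin{lemma}\label{LmClosed}
All unit speed geodesics of $O$ are closed, with a common period.
\end{lemma}

\begin{proof}
Let $f\in\cP_d$. Then $f\cH_j\subseteq\sum_{i\le j+d}\cH_i$. The $\cH_i$ are mutually
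orthogonal and multiplication by $f$ is symmetric, so in fact
$f\cH_j\subseteq\sum_{|i-j|\le d}\cH_i$. The operator $\Lambda=\rho^2-\Delta$ acts on $\cH_j$
by $(j+\rho)^2$. For $x=(i+\rho)^2$, $y=(j+\rho)^2$ and $n=|i-j|$ one has
$(x-y)^2-2n^2(x+y)+n^4=0$. Writing $\delta_\pm T=\Lambda T\pm T\Lambda$ and regarding $f$ as
a multiplication operator, we conclude that the differential operator
\[
\delta_-\prod_{n=1}^d\big(\delta_-^2-2n^2\delta_++n^4\big)f
\]
annihilates $\cP$. It is thus zero on~$\hat B$. Let $\partial_t$ be the derivative along the
Hamiltonian flow of $q/2$ on $T^*\hat B$. On principal symbols $\delta_-$ acts as
$-2i\partial_t$ and $\delta_+$ as multiplication by~$2q$. The vanishing of the symbol of order
$2d+1$ means that
\[
\partial_t\prod_{n=1}^d(\partial_t^2+n^2q)f=0 .
\]
The trajectories over $O$ with $q=1$ project to the unit speed geodesics of~$O$. Hence every
$f\in\cP$ is $2\pi$-periodic along these geodesics. Since $\cP$ separates points up to a finite
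covering, the lemma follows.
\end{proof}

We now quote two classical results. In both, \emph{rank one space} means a simply connected
compact symmetric space of rank one.

\begin{itemize}
\item[(R1)] A Riemannian homogeneous space of dimension at least two with periodic geodesic flow
is compact with finite fundamental group, and its universal covering is isometric to a rank one
space. See Rodionov~\cite{rodionov} and \cite[Chapter~7]{besse}.

\item[(R2)] A compact connected Lie group acting transitively on the manifold underlying a rank one
space preserves a symmetric metric of rank one, unique up to scaling. Every non-constant equivariant
fibration of this space with connected fibers is a diffeomorphism or one of the Hopf fibrations
$S^{2n+1}\to\CP^n$, $S^{4n+3}\to\HP^n$, $\CP^{2n+1}\to\HP^n$, $S^{15}\to S^8$. In particular it is a
Riemannian submersion onto a rank one space. This is read off from the lists of transitive groups and
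invariant metrics in \cite{oniscik} and~\cite{ziller}.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{PropCrit}]
The invariant tensor $r$ annihilates the differentials of the basic polynomials, hence those of all
functions in~$\cQ$. So $\im r\subseteq\ker d\pi_S$ and $d\pi_S(g^*)=d\pi_S(q)$. In particular $O\to B$
is a submersion. It is onto, since $O$ is compact by~(R1). The commutator group of $G'$ is compact, and
it is transitive on $O$ because $\pi_1(O)$ is finite. As $B$ is simply connected, (R1) and (R2) provide
a symmetric metric of rank one on $B$, invariant under this commutator group, for which $O\to B$ is a
Riemannian submersion. By (R2), $G$ also preserves a symmetric metric of rank one on~$B$, and the two
metrics are proportional. So the metric is $G$-invariant. Its dual at $\pi_S(p)$ is
$d\pi_S(q_p)=d\pi_S(g_p^*)$. By equivariance, $\pi_S$ is a Riemannian submersion.

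The basic polynomials separate the orbits of $W_S$, their gradients span $TS$ at regular points, and
$T\Sigma'\subseteq\im r$. This proves~(1).

The horizontal distribution lies in $\im q$, whose rank is at most $2\rho+1$. Denote the bound claimed in
(2) by $2\rho_B+1$, and let $\kappa$ be the minimal sectional curvature of~$B$. The Laplace eigenvalues of
$B$ are of the form $\kappa j(j+2\rho_B)$ with integers $j\ge0$, see~\cite{besse}. A totally geodesic surface
in $B$ has curvature $\kappa$ or~$4\kappa$, so $\sqrt\kappa\in\{1,\frac12\}$ by~(1). The fibers of $\pi_S$
have constant volume, so $\pi_S$ intertwines the Laplacians. By Lemma~\ref{LmAlgebra}, infinitely many
$\lambda_d$ are eigenvalues of~$B$. Thus
\[
\kappa(j+\rho_B)^2-(d+\rho)^2=\kappa\rho_B^2-\rho^2
\]
has infinitely many solutions $(j,d)$. The left side is a difference of squares of elements of
$\frac14\mathbb Z$, so the right side is zero. Hence $\rho\le\rho_B$, which proves~(2).
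\end{proof}


\section{Foliations of normal homogeneous spaces}
\label{SecNormal}


We begin the verification of (C1) and (C2) with case (b). The positivity of $\operatorname{Im}\Phi$ below is
familiar from the theory of adapted complex structures of Lempert and Sz\H{o}ke~\cite{ls,szoke}. For symmetric
spaces, the related fact that polar foliations are isoparametric is due to Liu and Radeschi~\cite{lr}.

\begin{proposition}\label{PropNormal}
If $M$ is normal homogeneous, then {\rm(C1)} and {\rm(C2)} hold.
\end{proposition}

\begin{proof}
Fix $l$ and $x'$, and let $\gamma$ be the unit speed geodesic in $M$ given by a great circle of $S$ which lies
in no wall. By normal homogeneity, $\gamma$ is an integral curve of a Killing field $Z$ with $|Z|\le1$ on~$M$.
The endomorphism $\tau=\nabla Z$ is parallel along $\gamma$. Since $|Z|^2$ is maximal along~$\gamma$, its Hessian
gives $|\tau v|^2\le\ip{R(v,\dot\gamma)\dot\gamma}{v}$. The flow of $Z$ acts on the Jacobi fields along $\gamma$
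with generator $DJ=J'-\tau J$, preserving $\omega(J_1,J_2)=\ip{J_1'}{J_2}-\ip{J_1}{J_2'}$. We compute
\begin{equation}\label{EqEnergy}
\omega(DJ,J)=-|DJ|^2-\ip{R(J,\dot\gamma)\dot\gamma}{J}+|\tau J|^2\le-|DJ|^2 .
\end{equation}
In a parallel frame, $J(t)=e^{t\tau}(e^{tD}J)(0)$ is an entire function of~$t$.

We claim that $\omega(J,\bar J)\ne0$ if $J\neq0$ is a complex Jacobi field vanishing at a non-real time~$z$. The
field $J_0=e^{zD}J$ vanishes at~$0$, so $\omega(J_0,\bar J_0)=0$ and $DJ_0\ne0$. For $J_y=e^{-iyD}J_0$, the
derivative of $i\omega(J_y,\bar J_y)$ with respect to $y$ is $2\omega(DJ_y,\bar J_y)$, which is negative
by~\eqref{EqEnergy}. For $y=\operatorname{Im}z$ we have $\omega(J_y,\bar J_y)=\omega(J,\bar J)$, and the claim
follows.

Let $Y(t)$ be the square matrix of $w\mapsto Y_w(t)$ in a parallel orthonormal frame of the normal bundle of the
section, so that $\Gamma=(Y^TY)^{-1}$. By~\eqref{EqJacobi}, $\omega$ vanishes on the fields~$Y_w$. Hence $Y(z)$ is
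invertible for non-real~$z$. Let $\Phi$ be a real symmetric primitive of $\Gamma$ near a regular time. Then
$\tilde Y=Y\Phi$ solves the Jacobi equation, and $\omega(\tilde Y\lambda,Y_w)=\lambda(w)$. So $\Phi=Y^{-1}\tilde Y$
is meromorphic on $\C$ with only real poles. For real $\lambda\ne0$, apply the claim to
$J=\tilde Y\lambda-Y\Phi(z)\lambda$. It gives
\[
0\neq\omega(J,\bar J)=2i\operatorname{Im}\Phi(z)(\lambda,\lambda).
\]
Since $\Phi'=\Gamma>0$ on the real axis, $\Phi(\lambda,\lambda)$ maps the upper half plane to itself. By the
representation theorem for such functions \cite[Chapter~VII]{levin}, its derivative has the form
$c+\sum_jc_j(z-t_j)^{-2}$, where the $t_j$ are the poles. Now $\alpha(\gamma(t))$ is a multiple of
$\sin(t-t_\alpha)$ for some $t_\alpha$, and $\sin^{-2}t=\sum_n(t-n\pi)^{-2}$. Comparison with~\eqref{EqPoles} shows
that $\Theta$ is constant along~$\gamma$.

By~\eqref{EqV}, the periodic function $V_X^0$ has constant derivative along~$\gamma$. This derivative is zero, which
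gives (C1). The function $\varphi^2=\det(Y^TY)\prod\alpha^{-2m_\alpha}$ is entire and has no zeros. By~\eqref{EqPoles}
it is also a rational function of~$e^{it}$. So it is a multiple of a power of $e^{it}$. Being positive on~$\R$, it is
constant. This gives (C2).
\end{proof}


\section{Geodesics in a wall}
\label{SecWall}


In this section and the next, $\F$ is given by a closed connected subgroup $H\subseteq G$, and the invariant metric is
arbitrary. We have $L=H/H_0$ and $\Psi(hH_0,x)=h\,\iota(x)$, where $\iota\colon\Sigma\to M$ parametrizes a section and the
principal isotropy group $H_0$ fixes $\iota(\Sigma)$ pointwise. It suffices to verify (C1) and (C2) at $l=eH_0$, where
$T_lL=\h/\h_0$. We also fix~$x'$ and identify $S$ with $S\times\{x'\}$.

Choose an $\Ad$-invariant scalar product on $\g$ and define a linear map $\mu\colon\Lambda^2\R^{k+1}\to\g$ by
$\ip{\mu(s\wedge u)}{X}=\ip{\xi_Xs}{u}$. Thus $\mu(s\wedge u)$ is the momentum of the geodesic with initial vector
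$u\in T_sS$. It is fixed by~$H_0$. It is non-zero if $s\wedge u\ne0$, because $G$ is transitive. Differentiating along $L$
gives
\begin{equation}\label{EqMoment}
A_X(b)(y)=\ip{[y,\mu(b)]}{X},\qquad y\in\h,\ b\in\Lambda^2\R^{k+1}.
\end{equation}

Let $H_\alpha$ be the isotropy group at a generic point of the wall $\alpha$, so that $E_\alpha=\h_\alpha/\h_0$. The normal
space of the orbit at this point is the sum of the tangent space of the wall and a space $\nu_\alpha$ which contains the unit
normal $n$ of the wall in~$\Sigma$. The group $H_\alpha$ fixes the wall pointwise. It is transitive on the unit sphere of
$\nu_\alpha$, and the stabilizer of $n$ is~$H_0$. Hence $\bar H_\alpha=N_{H_\alpha}(H_0)/H_0$ is simply transitive on the unit
sphere of $\nu_\alpha^{H_0}$. So it is $\mathbb Z_2$, $\U(1)$ or $\Sp(1)$, and its Lie algebra $\bar E_\alpha=E_\alpha^{H_0}$ has
dimension $\bar m_\alpha\in\{0,1,3\}$. Its unique element $\sigma_\alpha$ of order two maps $n$ to~$-n$.

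\emph{We now fix a wall $\alpha$ for which $\bar m_\alpha$ is maximal.}

\begin{lemma}\label{LmSigma}
For every $\beta$, the element $\sigma_\alpha$ fixes the image of $\bar E_\beta$ in $\h/\h_\alpha$ pointwise.
\end{lemma}

\begin{proof}
We may assume $\beta\ne\alpha$ and $\bar m_\alpha\ge\bar m_\beta>0$. Let $H_x$ be the isotropy group at a generic point $x$ of the
intersection of the two walls. Let $\nu$ be the orthogonal complement of this intersection in the normal space of the orbit. The
identity component $J$ of $N_{H_x}(H_0)/H_0$ has Lie algebra $\bigoplus\bar E_\delta$, summed over the walls $\delta$ through~$x$.
It acts on $\nu^{H_0}$ polarly, with the plane spanned by $\alpha$ and $\beta$ as a section and with trivial principal isotropy group.
The singular lines correspond to the $\delta$ with $\bar m_\delta>0$. Their multiplicities are the numbers $\bar m_\delta\in\{1,3\}$.

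Suppose there are more than two such lines. Then the representation is irreducible. By~\cite{dadok}, see also~\cite{eh}, $J$ is contained
in the connected linear isotropy group of an irreducible symmetric space of rank two and has the same orbits. By the tables in
\cite[Chapter~X]{helgason}, all multiplicities lie in $\{1,3\}$ only for $\SO(3)$ on $\R^5$, $\SO(4)$ on $\R^8$, $\SO(2)\times\SO(3)$ on
$\R^6$, and $\SO(2)\times\SO(5)$ on $\R^{10}$. In the first three cases $J$ would be the whole group for dimension reasons, but the principal
isotropy groups are $\mathbb Z_2^2$, $\mathbb Z_2^2$ and $\mathbb Z_2$. In the last case $J$ would have dimension eight. This is impossible, as
proper subalgebras of $\so(5)$ have dimension at most six.

Hence the Lie algebra of $J$ is $\bar E_\alpha\oplus\bar E_\beta$. Its quotient by $\bar E_\alpha$ is a real representation of $\bar H_\alpha$ of
dimension $\bar m_\beta\le\bar m_\alpha$. The element of order two acts trivially in a one-dimensional representation of $\U(1)$, and also in a
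representation of $\Sp(1)$ of dimension at most three.
\end{proof}

Let $\Pi_0\subseteq\alpha^\perp$ be a two-dimensional subspace contained in no other wall, and put $\Pi=\Pi_0\oplus\R\alpha$. Let $b_0$ be a unit
bivector of $\Pi_0$, let $\gamma$ be the corresponding closed geodesic in the wall, and put $\mu_0=\mu(b_0)$. The group $H_\alpha$ fixes $\gamma$
and~$\mu_0$.

\begin{lemma}\label{LmSchur}
We have $[\h,\mu_0]=\sum_\beta[\h_\beta,\mu_0]$, and this $H_\alpha$-module has no submodule isomorphic to~$\nu_\alpha$.
\end{lemma}

\begin{proof}
Let $X$ be perpendicular to all $[\h_\beta,\mu_0]$. By~\eqref{EqMoment}, $\lambda=A_X(b_0)$ vanishes on all~$E_\beta$. By~\eqref{EqV}, the derivative of
the periodic function $\lambda(V_X^0)$ along $\gamma$ is $-\Theta(\lambda,\lambda)$. Lemma~\ref{LmPoles} now gives $\lambda=0$, that is,
$X\perp[\h,\mu_0]$. This proves the first claim.

It follows that the space of $H_0$-fixed vectors in $[\h,\mu_0]$ is $\sum_\beta[\bar E_\beta,\mu_0]$. By Lemma~\ref{LmSigma}, $\sigma_\alpha$ acts
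trivially on it. But $\nu_\alpha$ contains the $H_0$-fixed vector $n$, and $\sigma_\alpha n=-n$.
\end{proof}

\begin{lemma}\label{LmCentralizer}
Let $0\ne a\in\Pi_0$.
\begin{enumerate}
\item The vector $[\mu_0,\mu(a\wedge\alpha)]$ is perpendicular to $\h$.
\item If $y\in\h$ commutes with $\mu_0$ and $\mu(a\wedge\alpha)$, then it commutes with all of $\mu(\Lambda^2\Pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $n$ is parallel along $\gamma$ and satisfies $R(n,\dot\gamma)\dot\gamma=n$. The same holds for its $H_\alpha$-translates, so we may regard
$\nu_\alpha$ as a space of such fields. For a point $a$ of $\gamma$, define an $H_\alpha$-equivariant map $j_a\colon\nu_\alpha\to\g$ by
$\ip{j_av}{X}=\ip{v}{X(\iota(a))}$. By the Jacobi equation, $a\mapsto j_a$ extends linearly to~$\Pi_0$, and $j_an=\mu(a\wedge\alpha)$. The span $U$ of the
images of the $j_a$ is a sum of copies of the irreducible module~$\nu_\alpha$. By Lemma~\ref{LmSchur} we have $U\perp[\h,\mu_0]$. This implies~(1).

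Next we compute $\ad\mu_0$ on~$U$. With $\omega$ as in Section~\ref{SecNormal}, Killing fields along $\gamma$ satisfy
$\ip{\mu_0}{[X,X']}=\varepsilon\,\omega(X,X')$, where $\varepsilon=\pm1$ depends only on conventions. Along $\gamma$, the bundle $TM$ is the orthogonal sum
of the tangent bundle of the wall, $\nu_\alpha$, and a third summand, which at generic points is tangent to the orbit. These bundles are parallel and
invariant under the Jacobi operator and under~$H_\alpha$. Jacobi fields split accordingly as $J_1+J_2+J_3$, and $\h/\h_\alpha$ is a Lagrangian subspace of the
space of fields of the third type.

Let $u\in U$. Then $u_1=0$, since $H_\alpha$ acts trivially on the fields of the first type. As $u\perp[\h,\mu_0]$, we have $\omega(u_3,\h)=0$. So $u_3$ is given
by an element $y(u)\in\h/\h_\alpha$. The equivariant map $u\mapsto[y(u),\mu_0]$ vanishes by Lemma~\ref{LmSchur}, hence $\omega(u_3,\g)=0$. We conclude that
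$\ip{[\mu_0,u]}{X}=\varepsilon\,\omega(u_2,X_2)$ for all $X\in\g$. Let $a_1,a_2$ be an orthonormal basis of $\Pi_0$ with $a_1\wedge a_2=b_0$, and put
$j_i=j_{a_i}$. Then $X_2(t)=\cos t\,j_1^*X+\sin t\,j_2^*X$, and so
\begin{equation}\label{EqAd}
\ad\mu_0=\varepsilon\,(j_1j_2^*-j_2j_1^*)\quad\text{on }U.
\end{equation}

The right side is the same for every basis with $a_1\wedge a_2=b_0$. Choose such a basis for which $j_1n$ and $j_2n$ are perpendicular and of equal length.
Symmetric equivariant endomorphisms of $\nu_\alpha$ are scalar. Hence $j_1^*j_1=j_2^*j_2$ and $j_1^*j_2+j_2^*j_1=0$. For $z=j_1+ij_2$ this says $\bar z^*z=0$.
The right side of~\eqref{EqAd} equals $\frac{\varepsilon i}{2}(zz^*-\bar z\bar z^*)$, so $\ad\mu_0=\frac{\varepsilon i}2zz^*$ on the image of~$z$. This image
therefore lies in the sum $\g_+\subset\g\otimes\C$ of the eigenspaces of $-\varepsilon i\ad\mu_0$ with positive eigenvalues.

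Now let $y$ be as in (2). There is $c\in\C\setminus\{0\}$ such that $\mu(a\wedge\alpha)$ is the real part of $c\,zn$. The vector $[y,c\,zn]$ is then purely
imaginary, and it lies in $\g_+$ since $y$ commutes with~$\mu_0$. As $\g_+\cap\overline{\g_+}=0$, it vanishes. So $y$ commutes with $j_1n$ and $j_2n$. Together
with $\mu_0$ these span $\mu(\Lambda^2\Pi)$.
\end{proof}


\section{Actions on arbitrary homogeneous spaces}
\label{SecActions}


The first lemma is proved by differentiating a family of kernel relations. A step of this kind, for shape operators in a symmetric space, occurs
in~\cite{wiesendorf}.

\begin{lemma}\label{LmPencil}
Let $y\colon\Lambda^2\Pi\setminus\{0\}\to\h$ be a smooth map such that $[y(b),\mu(b)]$ does not depend on~$b$. Then every $y(b)$ commutes with
$\mu(\Lambda^2\Pi)$.
\end{lemma}

\begin{proof}
Let $C=[y(b),\mu(b)]$. Every non-zero element of $\Lambda^2\Pi$ lies on a curve $b(t)=c\cos t\,b_0+\sin t\,a\wedge\alpha$ with $c\ne0$ and $0\ne a\in\Pi_0$.
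Regard $y$ and $\mu$ as functions of $t$ along this curve. Then $\mu''=-\mu$ and $[y',\mu]=-[y,\mu']$. By the Jacobi identity and
Lemma~\ref{LmCentralizer}\,(1),
\[
\ip{[y,\mu]}{[y',\mu']}-\ip{[y',\mu]}{[y,\mu']}=\ip{[y,y']}{[\mu,\mu']}=0 .
\]
Hence $\ip{C}{[y',\mu']}=-|[y,\mu']|^2$, and
\[
\frac{d}{dt}\ip{C}{[y,\mu']}=-|[y,\mu']|^2-|C|^2 .
\]
By periodicity, $C=0$ and $[y,\mu']=0$. So $y(b(t))$ commutes with $\mu_0$ and $\mu(a\wedge\alpha)$, and Lemma~\ref{LmCentralizer}\,(2) applies.
\end{proof}

\begin{proposition}\label{PropActions}
Conditions {\rm(C1)} and {\rm(C2)} hold for every polar action on~$M$.
\end{proposition}

\begin{proof}
Identify $\Pi$ with $\R^3$, and $\Lambda^2\Pi$ with $\R^3$ by the cross product. Extend $\Theta$ from $S\cap\Pi$ to a function on $\R^3\setminus\{0\}$ which is
positively homogeneous of degree~$-2$. It is locally integrable on $\R^3$, and its Fourier transform $\hat\Theta$ is smooth away from the origin
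\cite[Theorem~7.1.18]{hormander}.

For $X\in\g$, let $v$ be the $T_lL$-valued vector field on $\R^3\setminus\{0\}$ with components $v_i=\Theta A_X(e_i)$. By~\eqref{EqV}, $-v\times s$ is the gradient
of the extension of $V_X^0$ which is homogeneous of degree zero. Euler's relation gives $\operatorname{curl}(v\times s)=-(\dv v)\,s$. Hence $\dv v=0$ away from the
origin. As a distribution on $\R^3$, $\dv v$ is homogeneous of degree~$-3$, so it is a multiple of the Dirac measure. Taking Fourier transforms, we see that
$\hat\Theta(b)A_X(b)$ does not depend on $b\ne0$.

Let $\lambda\in T^*_lL$, and let $y(b)$ be the real or the imaginary part of $\hat\Theta(b)\lambda$, lifted to the orthogonal complement of $\h_0$ in~$\h$. By the
symmetry of $\hat\Theta$ and~\eqref{EqMoment}, $[y(b),\mu(b)]$ does not depend on~$b$. Lemma~\ref{LmPencil} now shows that $\hat\Theta(b)A_X(e_i)=0$ for all $b\ne0$
and all~$i$. Thus $\hat v$ is supported at the origin, and $v$ is a polynomial. Being homogeneous of degree $-2$, it vanishes. This proves (C1) whenever
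$s,u\in\Pi$. A generic pair $s,u$ lies in a subspace $\Pi$ of the kind considered: take for $\Pi_0$ the projection of their span to~$\alpha^\perp$. So (C1) holds
by continuity.

Since $dl$ is $H$-invariant, $\varphi$ does not depend on~$l$. The equation $\dv X=0$ therefore reads
\[
(\xi_Xs+\xi_X')\log\varphi=-\dv_LV_X-\sum_\beta m_\beta\frac{\beta(\xi_Xs)}{\beta(s)} .
\]
The left side is smooth in~$s$. By (C1), the right side is rational of degree zero. So both sides are constant in~$s$. Given a vector tangent to $S$ at $(s,x')$,
choose $X\in\g$ with this value. Then $\xi'_X(x')=0$, and the left side is the derivative of $\log\varphi$ along a Killing field of~$S$. It has mean zero and hence
vanishes. This proves (C2).
\end{proof}


\section{Proofs of the main results}
\label{SecProofs}


\begin{proof}[Proof of Theorem~\ref{ThMain}]
By Propositions~\ref{PropNormal} and~\ref{PropActions}, Proposition~\ref{PropCrit} applies to each sphere in~\eqref{EqDeRham}. We obtain maps $\pi_i\colon M\to B_i$,
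in addition to the map $\pi_0\colon M\to N$ of Lemma~\ref{LmN}. The horizontal distribution of $\pi_i$ is spanned by the $G$-translates of vectors tangent to the
corresponding factor of~$\Sigma$. For $j\ne i$ these lie in the invariant distribution $\ker d\pi_j$. Hence the horizontal distributions are mutually perpendicular,
and $\pi=(\pi_0,\dots,\pi_m)$ is an equivariant Riemannian submersion which satisfies~(3).

The fibers of $M\to S^{k_i}/W_i$ form a polar foliation of $M$, see \cite[Section~2.5]{lytchak}. They are unions of fibers of~$\pi_i$ and so project to a singular
Riemannian foliation $\F_i$ of~$B_i$. The images of the horizontal spheres $S^{k_i}$ are sections of~$\F_i$. This proves~(1).

The preimage of $\{x\}\times L_1\times\dots\times L_m$ is a union of leaves whose coordinates in $\Sigma/W$ differ only in the factor $\R^a/W_0$. By (3), all of these
leaves have the same image under~$\pi$. Since $\pi$ is onto, (2) follows.
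\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThMain2}]
Suppose $\F$ is not hyperpolar. Then one of the maps $\pi_i$, $i\ge0$, is not constant. Its fibers are connected, and the isotropy algebra $\g_1''\supseteq\fk_1$ of
$G_1$ on its base is a proper subalgebra. Note that $\pi_0$ cannot be a local diffeomorphism, since it is constant on the leaves.

In case (1) we have $\g_1''=\fk_1$. So $\pi_i$ is an isometry and $i\ge1$, a contradiction.

In the other cases, let $\mathcal D$ be the horizontal distribution if $i=0$, and the distribution of Proposition~\ref{PropCrit}\,(2) if $i\ge1$. It corresponds to a
subalgebra $\g_1'\supseteq\fk_1$ with $\g_1'+\g_1''=\g_1$. In case (3) this forces $\g_1'=\g_1$. In case (2), $\g_1'$ contains the orthogonal complement of~$\g_1''$.
This complement generates a non-zero ideal, so again $\g_1'=\g_1$. (The same argument justifies the remark on maximal rank in Section~\ref{SecIntro}, since then both
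subalgebras are sums of a common Cartan subalgebra and root spaces.)

Thus $\mathcal D=TM$ and $i\ge1$. The fibers of $\pi_i$ have dimension at most $0$, $1$, $3$ or $7$, according as $B_i$ is $S^n$, $\CP^n$, $\HP^n$ or $\OP^2$. In the
first case $M=B_i$. In the second, $M$ is $\CP^n$ or a simply connected circle bundle over it, that is, $S^{2n+1}$. In the third, $G_1$ is locally $\Sp(n+1)$, and the
factor $\Sp(n)$, $n\ge2$, of the isotropy group acts trivially on the fiber for dimension reasons. So $M$ is $\HP^n$, $\CP^{2n+1}$ or $S^{4n+3}$. In the last case
${\rm Spin}(9)$ acts trivially on the fiber for the same reason, and $M=\OP^2$. Each possibility contradicts the hypothesis.
\end{proof}


\section{Concluding remarks}
\label{SecConclusion}


In contrast to the symmetric case, the submersion in Theorem~\ref{ThMain} cannot be replaced by a product decomposition. Let $n_1,n_2\ge2$, and let $M$ be the quotient
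of $S^{2n_1+1}\times S^{2n_2+1}$ by the diagonal Hopf action of~$\U(1)$. This normal homogeneous space is de Rham irreducible. The maximal torus of
$\U(n_1+1)\times\U(n_2+1)$ acts on it polarly, with sections covered by $S^{n_1}\times S^{n_2}$. Both spheres are horizontal for the circle bundle
$M\to\CP^{n_1}\times\CP^{n_2}$.

The factor $N$ need not split off either. Let $N=G_1/K_1$ be a Riemannian homogeneous space with $G_1$ compact and simply connected and $K_1$ connected. Choose a scalar
product on $\g_1$ which is invariant under $\Ad(K_1)$ but not under $\Ad(G_1)$. On $G_1\times N$, let the factors be perpendicular, and give $G_1\times\{aK_1\}$ the left
invariant metric obtained from this scalar product by applying $\Ad(a)$. Then $G_1\times G_1$ acts transitively and isometrically by $(a,b)\cdot(c,x)=(acb^{-1},bx)$. The
first factor acts polarly with section~$N$, and its orbits are not totally geodesic.

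Polar actions on the spaces $B_i$ have been classified, see \cite{pth} and~\cite{gk}. So Theorem~\ref{ThMain} determines which spherical factors can occur in the orbit
space of a polar action on a simply connected compact homogeneous space.

One case is not settled here: that of polar foliations which are not given by an action, on homogeneous spaces whose metric is not normal. The results of
Sections~\ref{SecSections}--\ref{SecProofCrit} hold in that generality, so the conclusion of Theorem~\ref{ThMain} holds for any such foliation whose spherical factors
satisfy (C1) and (C2). We do not know whether these conditions are automatic.


\begin{thebibliography}{99}

\bibitem{alex1} M.~Alexandrino, \emph{Singular Riemannian foliations with sections}, Illinois J. Math. \textbf{48} (2004), 1163--1182.

\bibitem{alex2} M.~Alexandrino, \emph{On polar foliations and the fundamental group}, Results Math. \textbf{60} (2011), 213--223.

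\bibitem{at} M.~Alexandrino, D.~T\"oben, \emph{Singular Riemannian foliations on simply connected spaces}, Differential Geom. Appl. \textbf{24} (2006), 383--397.

\bibitem{besse} A.~L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.

\bibitem{biliotti} L.~Biliotti, \emph{Coisotropic and polar actions on compact irreducible Hermitian symmetric spaces}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3003--3022.

\bibitem{dadok} J.~Dadok, \emph{Polar coordinates induced by actions of compact Lie groups}, Trans. Amer. Math. Soc. \textbf{288} (1985), 125--137.

\bibitem{ddk} J.~C.~D\'iaz-Ramos, M.~Dom\'inguez-V\'azquez, A.~Kollross, \emph{On homogeneous manifolds whose isotropy actions are polar}, arXiv:1805.03619.

\bibitem{dg} J.~J.~Duistermaat, V.~Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. \textbf{29} (1975), 39--79.

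\bibitem{eh} J.-H.~Eschenburg, E.~Heintze, \emph{On the classification of polar representations}, Math. Z. \textbf{232} (1999), 391--398.

\bibitem{gk} C.~Gorodski, A.~Kollross, \emph{Some remarks on polar actions}, arXiv:1505.02852.

\bibitem{gkr} C.~Gorodski, A.~Kollross, A.~Rodr\'iguez-V\'azquez, \emph{Totally geodesic submanifolds and polar actions on Stiefel manifolds}, arXiv:2402.08585.

\bibitem{helgason} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{polar} A.~Kollross, \emph{Polar actions on symmetric spaces}, J. Differential Geom. \textbf{77} (2007), 425--482.

\bibitem{kl} A.~Kollross, A.~Lytchak, \emph{Polar actions on symmetric spaces of higher rank}, Bull. Lond. Math. Soc. \textbf{45} (2013), 341--350.

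\bibitem{krl} L.~Kramer, A.~Lytchak, \emph{Homogeneous compact geometries}, Transform. Groups \textbf{19} (2014), 793--852; erratum, ibid. \textbf{24} (2019).

\bibitem{ls} L.~Lempert, R.~Sz\H{o}ke, \emph{Global solutions of the homogeneous complex Monge--Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. \textbf{290} (1991), 689--712.

\bibitem{levin} B.~Ja.~Levin, \emph{Distribution of zeros of entire functions}, Amer. Math. Soc., 1980.

\bibitem{lr} X.~Liu, M.~Radeschi, \emph{Polar foliations on symmetric spaces and mean curvature flow}, arXiv:2006.03945.

\bibitem{lytchak} A.~Lytchak, \emph{Polar foliations of symmetric spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1298--1315.

\bibitem{mucha} M.~Mucha, \emph{Polar actions on certain principal bundles over symmetric spaces of compact type}, arXiv:1003.2956.

\bibitem{nik} Y.~Nikolayevsky, \emph{Totally geodesic hypersurfaces of homogeneous spaces}, Israel J. Math. \textbf{207} (2015), 361--375.

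\bibitem{oniscik} A.~L.~Onishchik, \emph{Topology of transitive transformation groups}, Johann Ambrosius Barth, 1994.

\bibitem{oshikiri} G.~Oshikiri, \emph{A remark on minimal foliations}, T\^ohoku Math. J. \textbf{33} (1981), 133--137.

\bibitem{pth} F.~Podest\`a, G.~Thorbergsson, \emph{Polar actions on rank-one symmetric spaces}, J. Differential Geom. \textbf{53} (1999), 131--175.

\bibitem{rodionov} E.~D.~Rodionov, \emph{Homogeneous Riemannian Z-manifolds}, Sibirsk. Mat. Zh. \textbf{22} (1981), no.~2, 191--197.

\bibitem{szoke} R.~Sz\H{o}ke, \emph{Adapted complex structures and Riemannian homogeneous spaces}, Ann. Polon. Math. \textbf{70} (1998), 215--220.

\bibitem{toeben} D.~T\"oben, \emph{Parallel focal structure and singular Riemannian foliations}, Trans. Amer. Math. Soc. \textbf{358} (2006), 1677--1704.

\bibitem{wiesendorf} S.~Wiesendorf, \emph{Hyperpolarity of polar foliations of codimension two}, arXiv:2611.08480.

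\bibitem{ziller} W.~Ziller, \emph{Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. \textbf{259} (1982), 351--358.

\end{thebibliography}

\end{document}
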